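\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm, amsmath, amssymb, bm}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Syn}{Syn}

\begin{document}

\title{Optimal Criss-Cross Deletion Correcting Codes:\\ A Short Proof with Approximate Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$(1,1)$-criss-cross deletion} removes one row and one column, at unknown positions, from a $q$-ary $n\times n$ array.
Sun and Ge proved that the optimal redundancy for correcting it is $2n\log q+2\log n+O_q(1)$ bits, and that this is attained by codes with $O(n^2)$-time decoders.
We give a short proof of their theorem.
\begin{itemize}
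  \item \emph{Construction:} Every column receives an integer label, and adjacent labels must differ by at least two. The decoder learns each label up to a one-sided error of one. Such errors do not change the Varshamov-Tenengolts syndrome of the labels, so two one-dimensional decoding steps recover the array.
  \item \emph{Redundancy:} A greedy count gives redundancy at most $(2n-1)\log q+2\log n+18$ for all $q\geq 2$ and $n\geq 42$.
  \item \emph{Optimality:} A brief weighted packing argument gives the same expression as a lower bound, with $-3$ in place of $18$.
\end{itemize}
\end{abstract}

\section{Introduction}

When data are stored in an array, a loss of synchronization can remove whole rows and columns.
If only a row is lost, one can regard the rows as symbols and use the non-binary Varshamov-Tenengolts (VT) code \cite{Tenengolts}.
If a column is lost as well, every one of these symbols is damaged.
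The difficulty is thus to locate one of the two deletions while the position of the other is unknown.

Bitar et al. \cite{Bitar} showed that correcting one row deletion and one column deletion takes at least $2n\log q+2\log n-O_q(1)$ bits of redundancy, and they gave codes with $4\log n$ in place of $2\log n$.
For $q=2$, Chee et al. \cite{Chee} came within $O(\log\log n)$ bits of the lower bound.
Sun and Ge \cite[Theorem 4 and Corollary 6]{SunGe} reduced the gap to a constant for every alphabet.
Their codes have $O(n^2)$-time decoders and redundancy at most
\begin{equation}\label{eq:SG}
  (2n-1)\log q+2\log n+4\log 18+\log 5,
\end{equation}
provided that $q\mid (n-2)$ and that $n$ is at least $58$, $70$, or $q^5+2$ for $q=2$, $q=3$, or $q\geq 4$, respectively.
Liu et al. \cite{Liu} then gave an explicit encoder that is within $O(1)$ symbols of optimal when $q=\Omega(n)$.
Most recently, Li, Sun, and Ge \cite{LiSunGe} determined the optimal redundancy for fixed $q$ to be $(2n-1)\log q+2\log n+o(1)$.
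With a second construction, built from nested blocks and boundary markers, they also obtained a linear-time encoder within $O_q(1)$ of the optimum.

Our starting point is the scheme that Sun and Ge use for $q\geq 3$ \cite[Construction 1]{SunGe}.
Parity checks recover the contents of the lost row and column.
Each column is labeled by its composition, which does not depend on the order of the rows.
If adjacent labels are distinct, a VT constraint on the labels locates the lost column, and a second VT constraint restores the rows.
Distinctness costs only $O(1)$ bits when two labels agree with probability $O(1/n)$.
For $q=2$, however, a symmetric function of a column depends only on its weight, and two weights agree with probability of order $1/\sqrt n$.
There are two known ways of adapting the scheme to this case.
\begin{itemize}
  \item \emph{Allow equal labels.} The code of \cite[Construction 2]{SunGe} first confines both deletions to short intervals and then locates them with shifted VT codes and three auxiliary strips. It uses ten congruences in addition to the parity checks.
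  \item \emph{Let a label depend on the whole array.} The code of \cite[Construction 1]{LiSunGe}, after transposition, groups the rows by their numbers of zeros and counts the zeros of a column in each group. Its decoder is short, but the labels are dependent. Their collision probability is bounded through two Chernoff-type estimates, a binomial estimate, and a conditional switching argument \cite[Lemma 9]{LiSunGe}, and the resulting theorem assumes $n\geq 123907$ when $q=2$.
\end{itemize}

In this paper we observe that \emph{the labels do not have to be invariant under row permutations}.
The VT syndrome records only which of two adjacent labels is larger, so it is enough that these comparisons survive.
For $q=2$, our label of a column is
\[
  n\cdot(\text{weight of the column})+(\text{weight of its upper half}).
\]
It encodes two weights, and therefore takes each value with probability $O(1/n)$.
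The decoder knows the first term exactly and can underestimate the second by at most one, so a gap of two between adjacent labels preserves every comparison.
Since a label depends on its own column only, the admissible arrays can be counted by choosing one column after another.
No shifted VT codes, markers, or concentration inequalities are involved.
For all $q\geq 2$ and $n\geq 42$ we obtain an $O(n^2)$-time decodable code with redundancy at most
\[
  (2n-1)\log q+2\log n+18.
\]
As $4\log 18+\log 5>19$, this implies (\ref{eq:SG}) throughout its range.
We do not reprove the sharper constant or the encoder of \cite{LiSunGe}.

Section~\ref{sec:pre} fixes the notation and recalls two classical tools.
Section~\ref{sec:bound} proves the lower bound.
Section~\ref{sec:code} contains the code, its decoder, and its size, and Section~\ref{sec:concl} closes with two questions.

\section{Preliminaries}\label{sec:pre}

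\subsection{Notations}

We write $[i:j]=\{i,\ldots,j\}$ and $\Sigma_q=[0:q-1]$, where $q\geq 2$. Logarithms are binary.
For a sequence $\bm u$, put $\bm u_{[i:j]}=(u_i,\ldots,u_j)$.
A \emph{run} is a maximal block of equal consecutive entries.
A vector over $\Sigma_q$ is \emph{zero-sum} if its entries add up to $0$ modulo $q$, and an array is \emph{zero-sum} if all of its rows and columns are.
The binomial distribution with $k$ trials and success probability $\theta$ is denoted by $\mathrm{Bin}(k,\theta)$.
Running times count operations on symbols and on integers of $O(\log n)$ bits.

\subsection{Error Models and Codes}

For $\bm X\in\Sigma_q^{n\times n}$, the \emph{ball} $\mathbb D_{t_r,t_c}(\bm X)$ is the set of arrays that arise from $\bm X$ when $t_r$ rows and $t_c$ columns are deleted.
A set $\mathcal C\subseteq\Sigma_q^{n\times n}$ is a \emph{$(t_r,t_c)$-criss-cross deletion correcting code} if the balls of its members are pairwise disjoint.
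Its \emph{redundancy} is $n^2\log q-\log|\mathcal C|$.

\subsection{Useful Tools}

For elements $a,b$ of a totally ordered set, let $\chi(a,b)=1$ if $a>b$ and $\chi(a,b)=0$ otherwise.
The \emph{VT syndrome} of a sequence $\bm x$ of length $n$ over this set is the sum of the positions of its descents,
\[
  \Syn(\bm x)=\sum_{t=1}^{n-1}t\cdot\chi(x_t,x_{t+1}).
\]
The first tool is due to Tenengolts \cite{Tenengolts}. We include a proof of the form that we need.

\begin{lemma}\label{lem:VT}
Suppose that $(y_1,\ldots,y_{n-1},z)$ arises from $\bm x$ by moving its $j$-th entry to the end.
Given this sequence and $\Syn(\bm x)\bmod n$, one can find $\bm x$ with $O(n)$ comparisons and arithmetic operations.
If adjacent entries of $\bm x$ are distinct, one also finds $j$.
\end{lemma}

\begin{proof}
For $s\in[1:n]$, let $\bm x^{(s)}=(y_1,\ldots,y_{s-1},z,y_s,\ldots,y_{n-1})$, so that $\bm x=\bm x^{(j)}$.
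Passing from $\bm x^{(s)}$ to $\bm x^{(s+1)}$ changes at most three terms of the syndrome, so all $n$ syndromes can be computed in $O(n)$ steps.
We show that different candidates have different syndromes modulo $n$.

Put $y_0=-\infty$, $y_n=+\infty$, and $\delta_s=\chi(y_{s-1},z)+\chi(z,y_s)-\chi(y_{s-1},y_s)$.
By transitivity, $\delta_s\in\{0,1\}$.
For $s<t$, subtracting term by term gives
\[
  \Syn(\bm x^{(s)})-\Syn(\bm x^{(t)})=(s-1)\delta_s+K-t\delta_t,
\]
where $K$ is the number of descents of $(z,y_s,\ldots,y_{t-1},z)$.
If $\bm x^{(s)}\neq\bm x^{(t)}$, this last sequence is not constant.
It ends where it starts, so its $t-s+1$ steps include a descent and an ascent, and $1\leq K\leq t-s$.
Then $1\leq (s-1)\delta_s+K\leq t-1$, so the displayed difference is nonzero and has absolute value less than $n$.
Finally, if $\bm x^{(s)}=\bm x^{(t)}$, then $z=y_s$ and this candidate has two equal adjacent entries, which proves the last assertion.
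\end{proof}

The second tool is the standard bound on the largest binomial probability, in the explicit form also used in \cite{LiSunGe}.

\begin{lemma}[{\cite[Equation (2.4)]{Baillon}}]\label{lem:bin}
If $B\sim\mathrm{Bin}(k,\theta)$ with $k\geq 1$ and $0<\theta<1$, then $\Pr(B=b)\leq 1/\sqrt{2ek\theta(1-\theta)}$ for every integer $b$.
\end{lemma}

\section{Sphere-Packing Type Lower Bound}\label{sec:bound}

The bound of this section is known up to its constant \cite{Bitar,SunGe}, and the asymptotically sharp constant is in \cite{LiSunGe}.
As in \cite{SunGe}, we look at the runs of one row and one column.
Weighting the outputs by reciprocal numbers of runs, as Kulkarni and Kiyavash \cite{Kulkarni} do for sequences, avoids a separate treatment of atypical arrays.

\begin{theorem}\label{thm:lower}
For $n\geq 3$, every $(1,1)$-criss-cross deletion correcting code $\mathcal C\subseteq\Sigma_q^{n\times n}$ satisfies $|\mathcal C|\leq 4q^{(n-1)^2}/(n-2)^2$.
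\end{theorem}

\begin{proof}
For an array $\bm A$, let $\rho(\bm A)$ and $\kappa(\bm A)$ be the numbers of runs in its last row and its last column, respectively, with the bottom-right entry left out of both.
Give each $\bm Y\in\Sigma_q^{(n-1)\times(n-1)}$ the mass $1/(\rho(\bm Y)\kappa(\bm Y))$.

Single deletions from different runs of a sequence give different results, and a deletion never increases the number of runs.
Delete from $\bm X$ a row and a column other than the last ones.
The new last row depends only on the chosen column, and the new last column only on the chosen row.
We thus obtain at least $\rho(\bm X)\kappa(\bm X)$ different arrays, each of mass at least $1/(\rho(\bm X)\kappa(\bm X))$.
Every ball therefore has mass at least one, and $|\mathcal C|$ is at most the total mass.

For a uniformly random $\bm Y$, the variables $\rho(\bm Y)-1$ and $\kappa(\bm Y)-1$ are independent with distribution $\mathrm{Bin}(n-3,1-1/q)$.
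If $B\sim\mathrm{Bin}(k,\theta)$, the identity $\frac1{b+1}\binom kb=\frac1{k+1}\binom{k+1}{b+1}$ gives $\mathbb E\big[\frac1{B+1}\big]\leq\frac1{(k+1)\theta}$.
As $1-1/q\geq 1/2$, the total mass is at most $q^{(n-1)^2}\big(\frac{2}{n-2}\big)^2$.
\end{proof}

\begin{remark}
The same proof gives the general lower bound of \cite[Theorem 1]{SunGe}, although we do not need it below.
Let $t_r,t_c\geq 1$ and $n\geq\max\{t_r,t_c\}+2$.
By \cite{Levenshtein}, deleting $t$ entries from a sequence with $r\geq 2t-1$ runs gives at least $\binom{r-t+1}{t}\geq\big(\frac{r-t+1}{t}\big)^t\geq\big(\frac r{2t-1}\big)^t$ different results, and the last of these bounds is trivial for smaller $r$.
So every ball has mass at least one if $\bm Y$ has mass $\big(\frac{2t_c-1}{\rho(\bm Y)}\big)^{t_c}\big(\frac{2t_r-1}{\kappa(\bm Y)}\big)^{t_r}$.
From $(b+1)^t\geq\binom{b+t}t$ and $\binom kb/\binom{b+t}t=\binom{k+t}{b+t}/\binom{k+t}t$ we get $\mathbb E[(B+1)^{-t}]\leq t!/((k+1)\theta)^t$.
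Taking $k=n-t-2$ for $t=t_r$ and for $t=t_c$ yields
\[
  |\mathcal C|\leq q^{(n-t_r)(n-t_c)}\,t_r!\,t_c!\left(\frac{4t_r-2}{n-t_r-1}\right)^{t_r}\left(\frac{4t_c-2}{n-t_c-1}\right)^{t_c},
\]
so the redundancy is at least $(t_r+t_c)(n\log q+\log n)-O_{q,t_r,t_c}(1)$.
\end{remark}

\section{Construction of Optimal \texorpdfstring{$(1,1)$}{(1,1)}-Criss-Cross Deletion Correcting Codes from Approximate Labels}\label{sec:code}

Let $\bm Y$ be what remains of $\bm X$ after row $i$ and column $j$ are deleted.
Write $\bm X'$ for $\bm X$ with row $i$ moved to the bottom, and $\bm X''$ for $\bm X'$ with column $j$ moved to the right end.
Following \cite[Section IV]{SunGe}, we decode in the order $\bm Y\to\bm X''\to\bm X'\to\bm X$.
\begin{itemize}
  \item \emph{Fill in the lost entries:} the parity checks give $\bm X''$.
  \item \emph{Put the column back:} approximate column labels and one VT syndrome give $j$, and hence $\bm X'$.
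  \item \emph{Put the row back:} a VT syndrome of the rows gives $\bm X$.
\end{itemize}
The new ingredient is in the second step. Throughout this section, $n\geq 4$ and $m=\lfloor n/2\rfloor$.

\begin{definition}
Let $w(\bm u)$ be the number of odd entries of a vector $\bm u$. For $\bm u\in\Sigma_q^n$ and $k\in[1:n-1]$, put
\[
  \lambda_k(\bm u)=n\cdot w(\bm u)+w(\bm u_{[1:k]}).
\]
For an array $\bm X$ with columns $\bm u_1,\ldots,\bm u_n$, let $\Lambda_k(\bm X)=(\lambda_k(\bm u_1),\ldots,\lambda_k(\bm u_n))$.
Let $R(\bm X)$ be the sequence of rows of $\bm X$, viewed as elements of $\Sigma_q^n$ with the lexicographic order.
\end{definition}

\begin{definition}
Two vectors $\bm u,\bm v\in\Sigma_q^n$ are \emph{close} if $|\lambda_m(\bm u)-\lambda_m(\bm v)|\leq 1$.
An array in $\Sigma_q^{n\times n}$ is \emph{separated} if it is zero-sum and no two adjacent columns are close.
\end{definition}

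\begin{construction}\label{con}
For $c,d\in[0:n-1]$, the code $\mathcal C(c,d)$ consists of the separated arrays $\bm X$ with
\[
  \Syn(\Lambda_m(\bm X))\equiv c \pmod n
  \qquad\text{and}\qquad
  \Syn(R(\bm X))\equiv d\pmod n.
\]
\end{construction}

\begin{theorem}\label{thm:decode}
Every $\bm X\in\mathcal C(c,d)$ can be recovered from any $\bm Y\in\mathbb D_{1,1}(\bm X)$ in $O(n^2)$ time.
\end{theorem}

\begin{proof}
The array $\bm X''$ is zero-sum and has $\bm Y$ as its upper-left corner.
We obtain it by appending to $\bm Y$ the column that makes all rows zero-sum, and then the row that makes all columns zero-sum.

Let $\bm u$ be a column of $\bm X$, and let $\bm u'$ be the column of $\bm X'$ in the same position.
Then $w(\bm u')=w(\bm u)$, and $\bm u'_{[1:m-1]}$ is $\bm u_{[1:m]}$ without its entry at position $\min\{i,m\}$. Hence, whatever $i$ is,
\begin{equation}\label{eq:key}
  \lambda_m(\bm u)-\lambda_{m-1}(\bm u')\in\{0,1\}.
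\end{equation}
Adjacent entries of $\Lambda_m(\bm X)$ differ by at least two.
By (\ref{eq:key}), adjacent entries of $\Lambda_{m-1}(\bm X')$ are distinct and compare in the same way, so that
\[
  \Syn(\Lambda_{m-1}(\bm X'))=\Syn(\Lambda_m(\bm X))\equiv c\pmod n.
\]
The sequence $\Lambda_{m-1}(\bm X'')$, which we can compute, is $\Lambda_{m-1}(\bm X')$ with its $j$-th entry moved to the end.
Lemma~\ref{lem:VT} therefore gives $j$, and with it $\bm X'$.

Finally, $R(\bm X')$ is $R(\bm X)$ with its $i$-th entry moved to the end, so Lemma~\ref{lem:VT} with the syndrome $d$ gives $\bm X$.

Computing $\bm X''$ and its labels takes $O(n^2)$ time. Each use of Lemma~\ref{lem:VT} takes $O(n)$ steps, and the costliest step, a comparison of two rows, takes $O(n)$ time.
\end{proof}

It remains to see that a constant fraction of the $q^{(n-1)^2}$ zero-sum arrays are separated.
We choose the columns greedily, as Sun and Ge do for $q\geq 3$, and we satisfy the row parities by choosing the two outer columns last.

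\begin{lemma}\label{lem:count}
For $q\geq 2$ and $n\geq 42$, there are at least $2^{-18}q^{(n-1)^2}$ separated arrays.
\end{lemma}

\begin{proof}
Let $\mathcal V\subseteq\Sigma_q^n$ be the group of zero-sum vectors under addition modulo $q$.
Put $N=|\mathcal V|=q^{n-1}$ and $p=10/(n-2)\leq 1/4$.

We first show that any given vector is close to at most $pN$ members of $\mathcal V$.
If $\bm u$ is uniform in $\mathcal V$, its first $n-1$ entries are independent and uniform.
Thus $A=w(\bm u_{[1:m]})$ and $B=w(\bm u_{[m+1:n-1]})$ are independent binomial variables.
Each has at least $(n-2)/2$ trials and success probability $\theta=\lfloor q/2\rfloor/q\in[1/3,1/2]$.
Since $\theta(1-\theta)\geq 2/9$, Lemma~\ref{lem:bin} shows that the pair $(A,B)$ takes any one value with probability at most $\frac{9}{2e(n-2)}$.
As $0\leq A<n$, the value of $\lambda_m(\bm u)=n\cdot w(\bm u)+A$ determines $A$ and $w(\bm u)$, and it leaves for $B$ only the two values $w(\bm u)-A$ and $w(\bm u)-A-1$.
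Being close to a given vector allows three values of $\lambda_m(\bm u)$, hence at most six values of $(A,B)$, and so has probability at most $\frac{27}{e(n-2)}<p$.

Now choose the columns $\bm u_2,\ldots,\bm u_{n-1}\in\mathcal V$ in turn, so that no two consecutive ones are close.
This can be done in at least $N^{n-2}(1-p)^{n-3}$ ways.
Every $\bm u_1\in\mathcal V$ then gives a zero-sum array with last column $\bm u_n=-(\bm u_1+\cdots+\bm u_{n-1})$, and the map $\bm u_1\mapsto\bm u_n$ is a permutation of $\mathcal V$.
So at most $pN$ choices of $\bm u_1$ are close to $\bm u_2$, and at most $pN$ choices make $\bm u_n$ close to $\bm u_{n-1}$.
The number of separated arrays is therefore at least
\[
  N^{n-1}(1-p)^{n-3}(1-2p).
\]
Here $N^{n-1}=q^{(n-1)^2}$ and $1-2p\geq 1/2$.
Since $(1-p)^{1/p}$ decreases with $p$, we also have $(1-p)^{n-3}\geq(1-p)^{10/p}\geq(3/4)^{40}>2^{-17}$.
\end{proof}

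The theorem of Sun and Ge now follows.

\begin{corollary}\label{cor:main}
Let $q\geq 2$ and $n\geq 42$.
For some $c,d$, the set $\mathcal C(c,d)$ is a $(1,1)$-criss-cross deletion correcting code with an $O(n^2)$-time decoder and redundancy at most
\[
  (2n-1)\log q+2\log n+18.
\]
Every $(1,1)$-criss-cross deletion correcting code in $\Sigma_q^{n\times n}$ has redundancy at least $(2n-1)\log q+2\log n-3$.
\end{corollary}

\begin{proof}
The $n^2$ sets $\mathcal C(c,d)$ cover the separated arrays.
By Lemma~\ref{lem:count}, one of them has at least $2^{-18}q^{(n-1)^2}/n^2$ members, and Theorem~\ref{thm:decode} provides its decoder.
The lower bound follows from Theorem~\ref{thm:lower} and $4/(n-2)^2\leq 8/n^2$.
\end{proof}

For $n<42$, even a code with a single codeword has redundancy $O_q(1)$, so the estimate $2n\log q+2\log n+O_q(1)$ needs no restriction on $n$.

\section{Conclusion}\label{sec:concl}

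Parity checks, a gap between adjacent column labels, and two VT syndromes suffice to correct a $(1,1)$-criss-cross deletion over every alphabet, with redundancy within an absolute constant of the optimum.
The gap lets the decoder work with approximate labels, so a label can be a function of one column alone and the codewords can be counted greedily.
Two questions suggest themselves.
\begin{itemize}
  \item We choose $c$ and $d$ by averaging. Do approximate labels lead to a linear-time encoder simpler than that of \cite{LiSunGe}?
  \item Moving $t$ rows changes our labels by at most $t$, but the parity checks no longer reveal the lost rows when $t\geq 2$. Can a wider gap nevertheless help to lower the redundancy of codes for several deletions \cite{Welter}?
\end{itemize}

\end{document}
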